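\documentclass{jpsj2}
\usepackage{amsmath,amssymb}

\renewcommand{\d}{\text{d}}
\newcommand{\kT}{k_\text{B}T}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Shape Criterion for the Inequality between Diffusion Coefficient
and Mobility in a Tilted Periodic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{%
An overdamped Brownian particle is driven by a uniform force $F$ through a
periodic potential with one well per period. We prove that its diffusion
coefficient $D$ and differential mobility $\mu$ obey $D>\mu\kT$ at every
temperature $T$ under two conditions: the flank that the particle climbs is,
at each height, at least as steep as the flank that it descends, and $F$ does
not exceed the lowest dip $F_*$ in the slope of the climbed flank. If that
flank has a single inflection point, then $F_*=\infty$. This proves a
conjecture of Sasaki and Amari for all symmetric potentials with two
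inflection points per period, and extends it to ratchet potentials. Neither
the number two nor the threshold $F_*$ can be increased. Their second
conjecture, that the inequality fails on exactly one interval of forces, is
proved for potentials with a center of inversion and two inflection points,
including every sawtooth.
}

\kword{Brownian motion, differential mobility, Einstein relation,
effective temperature, ratchet potential}

\begin{document}
\sloppy
\maketitle

\section{Introduction}

At equilibrium the Einstein relation fixes the diffusion coefficient $D$ of a
Brownian particle in terms of its mobility. A particle driven through a
periodic potential by a force $F$ no longer obeys this relation. Its mean
velocity $v$ still defines a differential mobility $\mu=\d v/\d F$, and
$D/\mu k_\text{B}$ plays the role of an effective
temperature.\cite{hayashi04} It is natural to ask when this temperature
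exceeds that of the bath.\cite{sasaki03}

Sasaki and Amari\cite{sa} asked for a rule that decides the question, and made
two conjectures for overdamped motion in a potential of period $l$.
\begin{itemize}
\item[(i)] Every symmetric potential satisfies $D\ge\mu\kT$.
\item[(ii)] For an asymmetric potential with one well per period, the
inequality fails on exactly one interval of forces, with endpoints $0$ and
$F_0$. The sign of $F_0$ is that of $a-l/2$, where $a$ is the distance from a
minimum to the next maximum on its right.
\end{itemize}
They supported these statements by numerical calculations and by expansions
for weak force, strong force and low barriers.

Two general lower bounds on $D$ are known. Hayashi and Sasa\cite{hayashi05}
obtained $D\ge(\mu\kT)^2/D_0$, where $D_0$ is the free diffusion coefficient,
and Dechant and Sasa\cite{dechant} extended this to a wide class of dynamics.
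The thermodynamic uncertainty relation\cite{barato,gingrich} gives
$D\ge\kT v/F$. Neither bound yields $D\ge\mu\kT$ when $v/F<\mu<D_0/\kT$, which
is the usual situation for thermally activated motion. Corrections to the
Einstein relation have also been expanded in powers of $F$,\cite{latorre} and
evaluated numerically for the cosine potential.\cite{rusch} We know of no
published condition on the shape of the potential that ensures the inequality
at all forces and temperatures.

The present paper gives such a condition. It involves only the slopes of the
two flanks of the well, and it covers symmetric and asymmetric potentials
together. It proves conjecture (i) for potentials with two inflection points
per period, and examples show that with four the conjecture can fail. We also
prove conjecture (ii) for a class that contains all sawtooth potentials.

\section{Formulas}
\label{sec:formulas}

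The periodic potential $V$ is taken to be nonconstant, continuous and
piecewise $C^1$. Statements about $V'$ refer to points other than corners.
Unless these constants are displayed, we use units in which $l=\kT=D_0=1$.
The average over a period is written $\av{\cdot}$.

Put $U(y)=V(y)-Fy$, $f=F-V'$, and
\begin{equation}
\label{eq:I}
 I_\pm(y)=\int_0^1 e^{\pm U(y)\mp U(y\mp\tau)}\,\d\tau,
 \qquad Z=\av{I_+}=\av{I_-}.
\end{equation}
We work with the positive periodic functions
\begin{equation}
 p=I_+/Z,\qquad q=I_-/Z,\qquad w=pq,\qquad m=(p+q)/2 .
\end{equation}
The first two are called $J_+$ and $J_-$ in ref.~\citen{sa}. They have mean
$1$, and $m\ge\sqrt w$. The transport coefficients are given by the known
formulas\cite{risken,reimann,hayashi04}
\begin{equation}
\label{eq:known}
 v=(1-e^{-F})/Z,\qquad \mu=\av{w},\qquad D=\av{pw}=\av{qw}.
\end{equation}
The quantity to be studied is therefore
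\begin{equation}
\label{eq:Delta}
 \Delta=D-\mu=\av{(m-1)w}.
\end{equation}
It is unchanged when $V(y)$ and $F$ are replaced by $V(-y)$ and $-F$.

Differentiation of eq.~(\ref{eq:I}) gives
\begin{gather}
\label{eq:ode}
 p'=v-fp,\qquad q'=fq-v,\\
\label{eq:odew}
 w'=v(q-p),\qquad m'=f(q-p)/2 .
\end{gather}
Averaging $q'/q$ shows that $F=v\av{1/q}$. Since $\av{1/q}\ge1$, we have
$0<v\le F$ for $F>0$. In that case a geometric sum also gives
\begin{equation}
\label{eq:half}
\begin{split}
 p(y)&=v\int_0^\infty e^{V(y)-V(y-\tau)-F\tau}\,\d\tau,\\
 q(y)&=v\int_0^\infty e^{V(y+\tau)-V(y)-F\tau}\,\d\tau .
\end{split}
\end{equation}

Let $\sigma$ be the odd periodic function with $\sigma(u)=\frac12-u$ for
$0<u<1$. By eq.~(\ref{eq:odew}), $w$ differs by a constant from the periodic
convolution $v\,\sigma*(q-p)$. Inserting this into $\Delta=\av{(p-1)w}$ and
using the oddness of $\sigma$, we obtain
\begin{equation}
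\label{eq:s}
 \Delta=vs,\qquad
 s=\int_0^1\!\!\int_0^1 q(x)\,p(y)\,\sigma(y-x)\,\d x\,\d y .
\end{equation}
This is the formula of Sasaki and Amari\cite{sa} in a different form. The
function $s$ is continuous in $F$, and in $V$ with respect to the uniform
norm.

\section{Examples}
\label{sec:example}

We begin with two examples that show which hypotheses are needed. Here the
temperature is kept explicit, with $l=k_\text{B}=1$.

Suppose that $V$ is piecewise linear and that at a force $F_1>0$ the particle
meets two successive barriers of equal height in each period. Let their
lengths, measured from bottom to top, be $\ell_1\ne\ell_2$. Put $F=F_1+bT$ and
let $T\to0$. The precise assumptions are given in the appendix, where we show
that
\begin{equation}
\label{eq:lowT}
 s\to\tfrac12\left[r^2+(1-r)^2\right]-r\ell_1-(1-r)\ell_2 .
\end{equation}
The parameter $r$ is the relative weight of the first barrier, and any value
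in $(0,1)$ can be selected through the constant $b$. The bracket is the
familiar randomness parameter of a two-step cycle.\cite{svoboda} We choose
$r=3/4$, so that the limit is $5/16-(3\ell_1+\ell_2)/4$.

\textit{Example 1.} Let $V$ be even, $F_1>50$, and
\begin{equation}
\label{eq:ex1}
 V'(y)=\begin{cases}
 F_1+1/0.44 & 0<y<0.44,\\
 F_1-50 & 0.44<y<0.48,\\
 F_1+50 & 0.48<y<0.5 .
 \end{cases}
\end{equation}
This potential has one well per period, but its slope has a dip of value
$F_1-50$. If $V(0)=0$, then $V-F_1y$ takes the values $0,1,-1,0,-F_1$ at
$y=0,\,0.44,\,0.48,\,0.5,\,1$ and is monotone in between. Thus $\ell_1=0.44$,
$\ell_2=0.02$, and $s\to-0.0225$.

\textit{Example 2.} Let $V$ be even, $F_1>0$, and
\begin{equation}
 V'(y)=\begin{cases}
 F_1+1/0.44 & 0<y<0.44,\\
 -F_1-1/0.06 & 0.44<y<0.5 .
 \end{cases}
\end{equation}
This potential has two wells per period. The function $V-F_1y$ rises by $1$ on
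$[0,0.44]$ and on $[0.5,0.56]$, and it falls by more than $1$ after each rise.
Thus $\ell_1=0.44$, $\ell_2=0.06$, and $s\to-0.0325$.

In both cases $D<\mu\kT$ at a sufficiently low temperature. Fix such a
temperature, and approximate $V'$ in $L^1$ by a smooth odd function with the
same pattern of maxima and minima and the same value at the dip. By the
continuity of $s$, we obtain smooth symmetric potentials that violate
conjecture (i). They have six and four inflection points per period,
respectively.

\section{Theorems}
\label{sec:theorems}

We call $V$ a \textit{single-well} potential if, for a suitable origin, it is
strictly decreasing on $[a-1,0]$ and strictly increasing on $[0,a]$, with
$0<a<1$. These intervals are the \textit{descending} and \textit{ascending
flanks}. We set $V(0)=0$ and $V(a)=W$. For $0\le h\le W$, let $z(h)$ and
$x(h)$ be the points of height $h$ on the descending and ascending flanks. The
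well at this height has width and midpoint
\begin{equation}
 t(h)=x(h)-z(h),\qquad c(h)=[x(h)+z(h)]/2 .
\end{equation}

Our hypothesis on the shape of the well is the following.
\begin{itemize}
\item[(S)] The midpoint $c(h)$ is a nonincreasing function of $h$.
\end{itemize}
Where the slopes are nonzero, (S) says that $V'(x(h))\ge|V'(z(h))|$: at each
height, the ascending flank is at least as steep as the descending one. Every
symmetric single-well potential satisfies (S), with $c\equiv0$. An asymmetric
potential satisfying (S) has $a<1/2$, because $c(0)=0$ and $c(W)=a-1/2$.

A point $y\in(0,a)$ is a \textit{dip} if $V'$ exceeds $V'(y)$ both somewhere
in $(0,y)$ and somewhere in $(y,a)$. Define
\begin{equation}
 F_*=\inf\{V'(y): y\text{ is a dip}\},
\end{equation}
with $F_*=\infty$ if there is no dip. For ordinary potentials, $F_*$ is the
lowest interior local minimum of the slope of the ascending flank. It is
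infinite if that flank is convex, concave, or first convex and then concave.
Neither (S) nor $F_*$ involves the temperature.

\medskip\noindent
\textbf{Theorem 1.} \textit{Let $V$ be a single-well potential satisfying
\textup{(S)}. At every temperature,
\begin{equation}
\label{eq:main}
 D>\mu\kT\qquad\text{for all } 0<F\le F_* .
\end{equation}
If $V$ is symmetric, the inequality holds for $0<|F|\le F_*$. If $V$ is
asymmetric, then $D<\mu\kT$ for all sufficiently small negative $F$.}
\medskip

The descending flank may have any number of inflection points.

Consider a smooth symmetric potential for which $V''$ vanishes at just two
points per period. It is a single-well potential with $F_*=\infty$, so
conjecture (i) holds for it at all forces and temperatures. Example 2 shows
that four inflection points, the next possible number, are already too many.

The threshold in eq.~(\ref{eq:main}) is also optimal. In Example 1 we have
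$F_*=F_1-50$, and the inequality fails at forces arbitrarily close to $F_1$.
Since $F_1$ may be as large as we please, $F_*$ cannot be replaced by
$(1+\varepsilon)F_*$ for any $\varepsilon>0$, even for symmetric potentials.

The next theorem describes both directions of the force for a narrower class
of shapes.

\medskip\noindent
\textbf{Theorem 2.} \textit{Suppose that, after a shift of the origin and of
the zero of energy, $V$ is odd and $V'$ is nonincreasing on $(0,1/2)$. At
every temperature there is a number $F_0$, with
$\inf V'\le F_0\le\sup V'$, such that $D-\mu\kT$ has the sign of $F(F-F_0)$
for all $F$. If $V$ is also an asymmetric single-well potential satisfying
\textup{(S)}, then $F_0<0$. Hence conjecture \textup{(ii)} holds for $V$ and
for its mirror image.}
\medskip

The bounds on $F_0$ mean that, in this class, the inequality can fail only
while the tilted potential still has barriers.

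The theorems apply to the three families used as test cases in
ref.~\citen{sa}. Up to a positive factor, these are
\begin{align}
\label{eq:V1}
 V&=\sin2\pi y-\lambda\sin4\pi y && (|\lambda|\le1/2),\\
\label{eq:V2}
 V&=y^2+\lambda y(1-4y^2)\ \text{ for } |y|\le1/2 && (|\lambda|<1/2),
\end{align}
and the sawtooth with an ascending flank of length $a$.

\medskip\noindent
\textbf{Corollary.} \textit{For all three families and at every temperature,
$D>\mu\kT$ whenever a nonzero force drives the particle up the shorter flank,
or up either flank if the two have equal length. Conjecture \textup{(ii)}
holds in full for every asymmetric sawtooth, and for eq.~\textup{(\ref{eq:V1})}
with $0<|\lambda|\le1/8$.}

\section{Proofs}
\label{sec:proofs}

Sections \ref{sec:flanks}--\ref{sec:sign} prove eq.~(\ref{eq:main}). There $V$
is a single-well potential and $F>0$. The method is to pair points of equal
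height and to write $\Delta$ as an integral over these pairs, with an
integrand whose sign can be controlled. Negative forces, Theorem 2 and the
corollary are treated afterwards.

\subsection{Comparison of the two flanks}
\label{sec:flanks}

The width increases strictly from $0$ to $1$ with $h$, so we may label the
pairs $(z,x)$ by $t$. Both $x(t)$ and $-z(t)$ are increasing, and their sum is
$t$. They are therefore Lipschitz continuous. Put $\xi=\d x/\d t$ and
$\eta=-\d z/\d t$. Condition (S) is equivalent to
\begin{equation}
\label{eq:xieta}
 0\le\xi\le\eta\qquad\text{for almost every } t .
\end{equation}
We abbreviate $p(x(t))$ to $p_x$, $p(z(t))$ to $p_z$, and so on.

A duality halves the number of cases. The potential
$V^\dagger(y)=W-V(a-y)$ is again single-well and has the same $F_*$. By
eq.~(\ref{eq:I}), it has the same $v$, and
\begin{equation}
\label{eq:dual}
 p^\dagger(y)=q(a-y),\qquad q^\dagger(y)=p(a-y).
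\end{equation}
The pair $(z,x)$ of width $t$ corresponds to the pair $(a-1-z,\,a-x)$ of width
$1-t$. Under this correspondence $p_x,p_z$ are exchanged with $q_x,q_z$.

\medskip\noindent
\textbf{Lemma 1.}
\textit{\begin{itemize}
\item[\textup{(a)}] For $0<t<1$ we have $p_x>p_z$ and $q_x>q_z$, and hence
$w_x>w_z$.
\item[\textup{(b)}] $p(0)<v/F<q(0)$ and $q(a)<v/F<p(a)$.
\item[\textup{(c)}] If $p_z>1$, then $p>1$ on $[x,z+1]$.
\item[\textup{(d)}] If $q_z>1>p_z$, then $q\ge q_z$ and $w\ge w_z$ on $[z,x]$.
\end{itemize}}

\noindent\textit{Proof.} (a) Let $h$ be the common height of $z$ and $x$, and
put $Q=q-v/F$. At each of the points $y=z,\,x,\,z+1$, eq.~(\ref{eq:half})
gives
\[
 Q(y)=v\int_y^\infty\bigl(e^{V(u)-h}-1\bigr)e^{-F(u-y)}\,\d u .
\]
The integrand is negative on $(z,x)$ and positive on $(x,z+1)$. Splitting the
integrals at these points and using $Q(z+1)=Q(z)$, we get
\[
 Q_z<e^{-Ft}Q_x,\qquad Q_z<e^{F(1-t)}Q_x .
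\]
The first inequality gives $Q_z<Q_x$ if $Q_x\ge0$, and the second gives it if
$Q_x<0$. The statement for $p$ follows by duality.

(b) This is immediate from eq.~(\ref{eq:half}), since $V$ is smallest at $0$
and largest at $a$.

(c) On the descending flank $f\ge F\ge v$, so that $p'\le-F(p-1)$. Thus
$e^{Fy}(p-1)$ is nonincreasing there. If $p_z>1$, then $p>1$ on $[a-1,z]$,
which is $[a,z+1]$ by periodicity. Part (a) extends this to $[x,a]$.

(d) The same monotonicity gives $p<1$ on $[z,0]$. Likewise $q'\ge F(q-1)$ on
the descending flank, so $q$ stays above $1$ and increases on $[z,0]$. By
eq.~(\ref{eq:odew}), $w$ increases there too. Part (a) extends the two lower
bounds to $[0,x]$. \hfill$\square$

\subsection{The ascending flank}

The next lemma is the only place where $F_*$ enters. Its proof counts sign
changes, in the manner familiar from the theory of total
positivity.\cite{karlin}

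\medskip\noindent
\textbf{Lemma 2.} \textit{Let $0<F\le F_*$. If $0<x<a$ and $q(x)>p(x)$, then
$q\ge p$ on $[0,x]$.}

\medskip\noindent
\textit{Proof.} We first show that on $[0,a]$ the function $p$ never
increases after it has decreased. Otherwise there are points $y_1<y_2<y_3$ in
$[0,a]$ and a number $\gamma$ with
\[
 p(y_2)<\gamma<\min\{p(y_1),p(y_3)\}.
\]
On the ascending flank $f\le F$, so
$[e^{Fy}(p-\gamma)]'\ge e^{Fy}(v-F\gamma)$. Since $p-\gamma$ passes from
positive to negative values, we must have $\gamma>v/F$. Then $\gamma>p(0)$ by
Lemma 1(b), and $p-\gamma$ has the signs $-,+,-,+$ at $0,y_1,y_2,y_3$. By
eq.~(\ref{eq:ode}),
\[
 \bigl[e^{-U}(p-\gamma)\bigr]'=e^{-U}(v-\gamma f).
\]
Hence $v-\gamma f$ has the signs $+,-,+$ at some points $u_1<u_2<u_3$ of
$(0,a)$. This means that
\[
 V'(u_2)<F-v/\gamma<\min\{V'(u_1),V'(u_3)\}.
\]
So $u_2$ is a dip with $V'(u_2)<F\le F_*$, which is impossible.

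Now suppose that $q(y)<p(y)$ for some $y\in[0,x)$. By Lemma 1(b), $q-p$ has
the signs $-,+,-$ at $y,x,a$. Equation (\ref{eq:ode}) gives
\[
 \bigl[e^{U}(q-p)\bigr]'=-2e^{U}p' .
\]
Thus $p'$ is negative somewhere in $(y,x)$ and positive somewhere in $(x,a)$.
This contradicts the first part of the proof. \hfill$\square$

\subsection{Integration over pairs}

The region where $w>1$ contributes with a known sign, and we separate it off.
Put $\hat w=\min(w,1)$ and
\begin{equation}
 (\hat p,\hat q)=\begin{cases}(p,q)&\text{where } w\le1,\\
 (m,m)&\text{where } w>1.\end{cases}
\end{equation}
Then $\hat p+\hat q=2m$, and $\hat w'=v(\hat q-\hat p)$ almost everywhere.
Consequently $\av{\hat p}=\av{\hat q}=1$. Equation (\ref{eq:Delta}) becomes
\begin{equation}
\label{eq:split}
 \Delta=\av{(m-1)(w-\hat w)}+\av{(m-1)\hat w}.
\end{equation}
Since $m>1$ where $w>1$, the first term is nonnegative. It is positive if
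$w>1$ anywhere.

To treat the second term, define
\begin{equation}
 A(t)=\int_z^x(1-\hat p)\,\d y,\qquad B(t)=\int_z^x(\hat q-1)\,\d y .
\end{equation}
Both vanish at $t=0$ and $t=1$. By Lemma 1(a),
\begin{equation}
\label{eq:C}
 C=A+B=(\hat w_x-\hat w_z)/v\ge0 .
\end{equation}
Moreover, for $0<t<1$, $C=0$ if and only if $w_z\ge1$. The duality
(\ref{eq:dual}) exchanges $A$ and $B$, because $\av{\hat p}=\av{\hat q}=1$.

For a bounded measurable function $g$, the derivative of $\int_z^x g\,\d y$
with respect to $t$ is $\xi g_x+\eta g_z$ almost everywhere. Apply this rule
to the Lipschitz function
\[
 \mathcal E(t)=\int_z^x(m-1)\hat w\,\d y
 -\frac{\hat w_x+\hat w_z}{2}\int_z^x(m-1)\,\d y .
\]
The last integral equals $(B-A)/2$. Using eq.~(\ref{eq:C}) and
$\hat w'=v(\hat q-\hat p)$, we find
$\d\mathcal E/\d t=(v/2)(\xi X+\eta Y)$, where
\begin{equation}
\label{eq:XY}
\begin{split}
 X&=B(\hat p_x-1)+A(\hat q_x-1),\\
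 Y&=B(1-\hat p_z)+A(1-\hat q_z).
\end{split}
\end{equation}
Both $X$ and $Y$ are invariant under the duality. Since $\mathcal E(0)=0$ and
$\mathcal E(1)=\av{(m-1)\hat w}$,
\begin{equation}
\label{eq:area}
 \av{(m-1)\hat w}=\frac v2\int_0^1(\xi X+\eta Y)\,\d t .
\end{equation}

The integrand need not be positive, but we may change it by total
derivatives. The open sets $\{A<0\}$ and $\{B<0\}$ are disjoint by
eq.~(\ref{eq:C}). The product $AC$ vanishes at both ends of each component of
the first set, and $BC$ vanishes at both ends of each component of the second.
We therefore add $\d(AC)/\d t$ on the first set and subtract $\d(BC)/\d t$ on
the second. The derivatives needed are
\begin{align*}
 \d A/\d t&=\xi(1-\hat p_x)+\eta(1-\hat p_z),\\
 \d B/\d t&=\xi(\hat q_x-1)+\eta(\hat q_z-1).
\end{align*}
The result is
\begin{equation}
\label{eq:area2}
 \av{(m-1)\hat w}=\frac v2\int_0^1R\,\d t,
\end{equation}
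with
\begin{equation}
\label{eq:R}
 R=\begin{cases}
 2\xi A(\hat q_x-\hat p_x)+2\eta C(1-\hat p_z)& A<0,\\
 2\xi B(\hat p_x-\hat q_x)+2\eta C(1-\hat q_z)& B<0,\\
 \xi(X+Y)+(\eta-\xi)Y & A,B\ge0 .
 \end{cases}
\end{equation}

\subsection{Sign of the integrand}
\label{sec:sign}

Assume (S) and $0<F\le F_*$. We show that every term in eq.~(\ref{eq:R}) is
nonnegative.

\textit{Case $A<0$.} Suppose that $\hat q_x>\hat p_x$. Then $w_x\le1$ and
$q_x>p_x$. By Lemma 2, $q\ge p$ on $[0,x]$, so $w$ is nondecreasing there.
Hence $w\le1$ and $p\le\sqrt w\le1$ on $[0,x]$. By Lemma 1(a), the bounds
$w\le1$ and $p\le1$ also hold on $[z,0]$. This gives $A\ge0$, a contradiction.
So $\hat q_x\le\hat p_x$, and the first term is nonnegative.

The second term vanishes if $C=0$. Otherwise $w_z<1$ and $\hat p_z=p_z$. If
$p_z>1$, Lemma 1(c) gives $p>1$ on $[x,z+1]$. Then $\hat p>1$ there as well,
and
\[
 A=\int_x^{z+1}(\hat p-1)\,\d y>0,
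\]
again a contradiction. So the second term is nonnegative.

\textit{Case $B<0$.} This is the dual of the preceding case.

\textit{Case $A,B\ge0$.} If $C=0$, then $A=B=0$ and $R=0$. Let $C>0$, so that
$w_z<1$, $\hat p_z=p_z$ and $\hat q_z=q_z$. In view of eq.~(\ref{eq:xieta}),
it is enough to prove
\begin{equation}
\label{eq:goal}
 Y\ge0,\qquad X+Y>0 .
\end{equation}

The first inequality is clear if $p_z\le1$ and $q_z\le1$. Since $p_zq_z<1$, at
most one of the two numbers exceeds $1$, and by duality we may assume
$q_z>1>p_z$. Now $Y$ is the integral over $[z,x]$ of
\[
 L(y)=(1-p_z)[\hat q(y)-1]+(q_z-1)[\hat p(y)-1].
\]
Where $w>1$, both terms are positive. Where $w\le1$, Lemma 1(d) shows that
$q(y)=\rho q_z$ with $\rho\ge1$, and that $p(y)=w(y)/q(y)\ge p_z/\rho$.
Therefore
\begin{align*}
 L(y)&\ge(\rho-1)\,q_z(1-p_z)-(1-\rho^{-1})\,p_z(q_z-1)\\
 &\ge(1-\rho^{-1})(p_z+q_z-2w_z)\ge0 .
\end{align*}
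The last step uses $p_z+q_z\ge2\sqrt{w_z}\ge2w_z$. Hence $Y\ge0$.

For the second inequality in eq.~(\ref{eq:goal}), suppose first that $w_x>1$.
Then $X=C(m_x-1)>0$. If instead $w_x\le1$, then
\[
 X+Y=B(p_x-p_z)+A(q_x-q_z)>0
\]
by Lemma 1(a). This proves eq.~(\ref{eq:goal}).

Equations (\ref{eq:split}) and (\ref{eq:area2}) now give $\Delta\ge0$, with
strict inequality if $w>1$ anywhere. It remains to consider $w\le1$
everywhere. Then the hats may be dropped, and $C>0$ for $0<t<1$. By Lemma 1(b)
and $v\le F$, we have $A>0$ and $q_x>p_x$ for all small $t>0$. For these $t$,
the second or third line of eq.~(\ref{eq:R}) shows that $R>0$ wherever
$\xi>0$. This happens on a set of positive measure, because $x(t)>0$ for
$t>0$. Hence $\Delta>0$, and eq.~(\ref{eq:main}) is proved.

For symmetric $V$, $\Delta$ is even in $F$, which gives the second statement
of Theorem 1.

\subsection{Small external force}
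\label{sec:small}

Sasaki and Amari\cite{sa} asked which feature of $V$ decides the sign of
$s_0=s|_{F=0}$, and evaluated it in limiting cases. We give an exact
expression for any single-well potential.

At $F=0$ we have $q(x)p(y)=e^{V(y)-V(x)}/Z_0$, with
$Z_0=\av{e^V}\av{e^{-V}}$. Insert into eq.~(\ref{eq:s}) the representations
\[
 e^{-V}=e^{-W}+\int_0^We^{-h}\,\mathbf 1_{V<h}\,\d h,\qquad
 e^{V}=1+\int_0^We^{h'}\,\mathbf 1_{V>h'}\,\d h' .
\]
The constants drop out because $\av\sigma=0$, and
\[
 Z_0s_0=\int_0^W\!\!\int_0^We^{h'-h}\Lambda(h,h')\,\d h\,\d h'.
\]
Here $\Lambda(h,h')$ is the integral of $\sigma(y-x)$ over the points of one
period with $V(x)<h$ and $V(y)>h'$. Replacing $V(y)>h'$ by $V(y)<h'$ changes
its sign. As $\sigma$ is odd, it follows that
$\Lambda(h',h)=-\Lambda(h,h')$.

For $h<h'$, the point $x$ runs over an interval of length $t(h)$ centered at
$c(h)$. The point $y$ runs over an interval of length $1-t(h')$ centered at
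$c(h')+1/2$. On these intervals $0<y-x<1$, so $\sigma(y-x)$ is linear and
$\Lambda=t(h)[1-t(h')][c(h)-c(h')]$. Thus
\begin{equation}
\label{eq:s0}
 s_0=\frac2{Z_0}\iint_{0<h<h'<W}\sinh(h'-h)\,t(h)\,[1-t(h')]\,
 [c(h)-c(h')]\,\d h\,\d h' .
\end{equation}
For a sawtooth with small $W$ this reduces to $W^3(1-2a)/360$, in agreement
with ref.~\citen{sa}.

If (S) holds and $V$ is asymmetric, then $c$ is nonincreasing and not
constant, so $s_0>0$. For small negative $F$ we then have $s>0$ and $v<0$,
whence $\Delta<0$. This completes the proof of Theorem 1.

\subsection{Uniqueness of the interval of violation}

Let $V$ satisfy the first hypothesis of Theorem 2. Call a periodic function
\textit{bell-shaped} if it is even and nonincreasing on $[0,1/2]$. Thus $V'$
is bell-shaped. A nonconstant bell-shaped function $g$ satisfies
$\av{g\cos2\pi y}>0$. For $0<\tau<1$ put
\[
 E_\tau(u)=\exp[V(u+\tau/2)-V(u-\tau/2)],
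\]
so that
\begin{equation}
\label{eq:IE}
 I_\pm(y)=\int_0^1e^{-F\tau}E_\tau(y\mp\tau/2)\,\d\tau .
\end{equation}

The periodic convolution of two bell-shaped functions is bell-shaped. This is
the circular form of a classical fact.\cite{wintner} To see it, write each
function as a constant plus a positive superposition of indicators of arcs
centered at $0$. The overlap of two arcs does not increase as their centers
move apart.

Since $\ln E_\tau$ is the convolution of $V'$ with such an indicator, $E_\tau$
is bell-shaped. It is not constant, because
$\av{\ln E_\tau\cos2\pi y}=\pi^{-1}\sin(\pi\tau)\av{V'\cos2\pi y}>0$. Hence
$\Gamma=E_{\tau_1}*E_{\tau_2}$ is bell-shaped, and it is not constant because
its first cosine coefficient is positive.

Substitution of eq.~(\ref{eq:IE}) into eq.~(\ref{eq:s}) gives
\begin{equation}
\label{eq:G}
 G(F)\equiv e^FZ^2s=\int_0^1\!\!\int_0^1e^{F(1-\tau_1-\tau_2)}\,
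 \kappa_{\tau_1\tau_2}\!\left(\frac{\tau_1+\tau_2}2\right)\d\tau_1\,\d\tau_2,
\end{equation}
where
\[
 \kappa_{\tau_1\tau_2}(r)=\int_0^1\Gamma(u)\,\sigma(u+r)\,\d u
 =\int_0^r[\Gamma(u)-\av\Gamma]\,\d u .
\]
The two integrals agree because both vanish at $r=0$ and they have the same
derivative. On $[0,1/2]$ the function $\kappa$ is concave, vanishes at both
ends, and is not identically zero. It is therefore positive on $(0,1/2)$.
Since $\kappa(1-r)=-\kappa(r)$, it is negative on $(1/2,1)$.

So the factor $\kappa$ in eq.~(\ref{eq:G}) does not depend on $F$ and has the
sign of $1-\tau_1-\tau_2$. It follows that $G'(F)>0$ for all $F$, and that
$G\to\pm\infty$ as $F\to\pm\infty$. Thus $G$ has a unique zero $F_0$, and
$\Delta=vs$ has the sign of $F(F-F_0)$.

To bound $F_0$, take $F=\sup V'>0$, so that $f\ge0$. Equation (\ref{eq:IE})
gives $q(y)=p(-y)$. It also gives $p\ge q$ on $[0,1/2]$, since there
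$y-\tau/2$ is at least as close to the integers as $y+\tau/2$. By
eq.~(\ref{eq:odew}), both $w$ and $m$ are then bell-shaped. Chebyshev's
integral inequality yields $\Delta=\av{mw}-\av m\av w\ge0$, so
$F_0\le\sup V'$. The mirror image of $V$, shifted by half a period, satisfies
the same hypothesis. This gives $F_0\ge\inf V'$.

Finally, for an asymmetric single-well potential satisfying (S),
\S\ref{sec:small} shows that $G(0)>0$. Hence $F_0<0$, and Theorem 2 is proved.

\subsection{The three families}

By reflection we may assume $a\le1/2$ for the sawtooth and $\lambda\le0$ for
the other two families. We check in each case that $F_*=\infty$ and that (S)
holds.

The sawtooth has no dip, and $c=(a-1/2)t$ is nonincreasing. It satisfies the
hypothesis of Theorem 2 with the origin at the middle of the ascending flank.

For eq.~(\ref{eq:V1}), $V'$ is proportional to $u+2|\lambda|(2u^2-1)$, with
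$u=\cos2\pi y$. This convex function of $u$ is nonpositive at $u=-1$ and
$u=0$, and it increases to a positive value on $0\le u\le1$. So $V$ is
single-well, and its ascending flank is centered at $y=0$ and has no dip.
Measure the midpoint $c$ from this origin. The condition
$V(c+t/2)=V(c-t/2)$ reads $\cos2\pi c+\gamma\cos4\pi c=0$, with
$\gamma=2|\lambda|\cos\pi t$. For $0<t<1$ its solution is
\[
 \cos2\pi c=\frac{2\gamma}{1+\sqrt{1+8\gamma^2}}\in(-1,1).
\]
The right-hand side is nonincreasing in $t$, and by continuity $c$ stays in
$(-1/2,0)$, where $\cos2\pi c$ is increasing. Hence (S) holds. If
$|\lambda|\le1/8$, the slope increases with $u$ on all of $[-1,1]$, and
Theorem 2 applies as well.

For eq.~(\ref{eq:V2}), $V'=2y-|\lambda|(1-12y^2)$ is convex, negative at
$y=-1/2$ and positive at $y=1/2$. So $V$ is single-well and its slope
increases along the ascending flank. The condition of equal heights is
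\[
 2c+12|\lambda|c^2=|\lambda|(1-t^2).
\]
As $c$ is continuous and $c=0$ at $t=1$, it is the nonnegative root. This root
is nonincreasing in $t$, so (S) holds. The corollary now follows from the two
theorems.

\section{Conclusion}

We have obtained a rule for the sign of $D-\mu\kT$ that can be read from the
graph of the potential. When the particle is driven up the steeper flank of a
single well, its effective temperature exceeds the bath temperature for all
forces up to $F_*$, and for all forces if the slope of that flank has no dip.
Beyond $F_*$ the tilt can split the flank into several barriers, and Example 1
shows that the inequality may then fail. For symmetric potentials this
identifies the largest number of inflection points, namely two, for which
conjecture (i) always holds.

Our conditions are sufficient, and we do not claim that they are necessary for
an individual potential. For a particle driven up the gentler flank, Theorem 1
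gives only the violation at small force. The uniqueness of the interval of
violation is proved for the class of Theorem 2. We have not settled it for the
asymmetric potentials of eq.~(\ref{eq:V2}), or for eq.~(\ref{eq:V1}) with
$|\lambda|>1/8$.

\appendix
\section{Derivation of eq.~(\ref{eq:lowT})}

Let $V$ be piecewise linear, and let $U_1(y)=V(y)-F_1y$ have no flat pieces.
Assume that the maximum $H$ of $U_1(y)-U_1(x)$ over $x\le y\le x+1$ is
attained, up to translation by a period, at exactly two pairs $(x_1,y_1)$ and
$(x_2,y_2)$. Assume also that
\[
 x_1<y_1<x_2<y_2<x_1+1,
\]
and that the lengths $\ell_i=y_i-x_i$ are different. Both examples of
\S\ref{sec:example} satisfy these assumptions with $H=1$.

At temperature $T$ and force $F=F_1+bT$, consider the probability density
\[
 Z^{-1}\exp\{[U_1(y)-U_1(x)]/T-b(y-x)\},
\]
with $x$ in one period and $0<y-x<1$. By eq.~(\ref{eq:I}), its marginals
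modulo $1$ are $q(x)$ and $p(y)$.

Near $(x_i,y_i)$, the difference $U_1(y)-U_1(x)$ falls off linearly in each
variable. A small neighborhood of this pair therefore has mass
\[
 Z^{-1}k_iT^2e^{H/T}e^{-b\ell_i}[1+o(1)]\qquad(T\to0).
\]
Here $k_i>0$ is the sum of $1/|U_1'|$ over the two sides of $x_i$, multiplied
by the corresponding sum at $y_i$. The rest of the domain has exponentially
smaller mass. Hence, in the sense of weak convergence on the circle,
\[
 q\to r\delta_{x_1}+(1-r)\delta_{x_2},\qquad
 p\to r\delta_{y_1}+(1-r)\delta_{y_2},
\]
where $r/(1-r)=(k_1/k_2)e^{-b(\ell_1-\ell_2)}$. Since $\ell_1\ne\ell_2$, every
$r\in(0,1)$ is obtained for some $b$.

The function $\sigma$ is bounded, and it is continuous at the four differences
$y_j-x_i$. Also
\[
 \sigma(y_2-x_1)+\sigma(y_1+1-x_2)=-(\ell_1+\ell_2).
\]
Equation (\ref{eq:s}) thus gives
\[
 s\to r^2(\tfrac12-\ell_1)+(1-r)^2(\tfrac12-\ell_2)-r(1-r)(\ell_1+\ell_2),
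\]
which is eq.~(\ref{eq:lowT}).

\end{document}
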